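\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\Fv}{\mathfrak{v}}
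\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\Mcgm}{M_{gm}^c}
\newcommand{\dMgm}{\partial M_{gm}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Speh}{Speh}

\begin{document}

\title{On the interior motive of Shimura varieties of Hodge type:\\
the weights avoided by the boundary motive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the exact gap in the weights of the boundary motive of a Kuga--Sato family over a Shimura variety of Hodge type and small level. The weights $-1$ and $0$ are absent if and only if no non-trivial rational unipotent element is conjugate into the Levi subgroup attached to the highest weight. In particular, the interior motive exists for all Shimura varieties of PEL type and all regular coefficients.
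\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020): 14G35 (11F75, 14C15, 14F42, 14F43).}

\tableofcontents

\section{Introduction}

This paper is about the weights of the \emph{boundary motive} of a Kuga--Sato family over a Shimura variety, and about the \emph{interior motive}, which can be constructed when two of these weights are missing.

Let us begin with Hilbert--Blumenthal varieties. Let $L$ be a totally real field, $A^r$ the $r$-th power of the universal Abelian scheme, and $e$ the idempotent attached to a partition $r=\sum_\sigma r_\sigma$ indexed by the real places of $L$. Wildeshaus proved that $\dMgm(A^r)^e$ is without weights $-r,\ldots,r-1$, and that it vanishes unless the $r_\sigma$ are all equal \cite[Thm.~3.5, Thm.~3.6]{W2}. For $r\ge1$, the weights $-1$ and $0$ are thus absent. By \cite{W1}, this produces a Hecke-equivariant Chow motive realizing interior cohomology, without any equivariant compactification.

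Analogous results have since been obtained for Picard surfaces \cite{W3}, Picard varieties \cite{Cl}, Siegel threefolds \cite{W5} and Hilbert--Siegel varieties of genus two \cite{Ca1}. These groups have rational rank at most two, and the proofs list the contributions of the boundary strata one by one. Two questions were left open (see the introduction of \cite{Ca1}, and \cite[Question~1]{Ca2}). Does regularity of the highest weight always imply the absence of the two critical weights? Which condition on the highest weight is equivalent to their absence? The intersection motive of \cite{W4} is available for general Kuga--Sato families, but its construction does not decide these questions.

We answer both, for all Shimura data $(G,\CH)$ of Hodge type. To a highest weight $\lambda$ we attach a number $k=k(\lambda)\in\{0,1,2,\ldots,\infty\}$. The boundary motive is without weights
\[
-k,\ldots,k-1,
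\]
and for small level, both $-k-1$ and $k$ occur; if $k=\infty$, it is zero (Theorem~\ref{Main1}). For a simple factor of $G$ defined by a symplectic form over $L$, or by a hermitian form over a CM extension of $L$, we find
\begin{equation}\label{intro}
k(\lambda)=\min\sum_\sigma\bigl(\langle\lambda_\sigma,\beta_\sigma^\vee\rangle+\varepsilon(\beta_\sigma)\bigr).
\end{equation}
The minimum runs over the families of positive roots $\beta_\sigma$ of equal length for which $\langle\lambda_\sigma+\rho,\beta_\sigma^\vee\rangle$ is independent of $\sigma$, and $\varepsilon(\beta)$ counts the ways of writing $2\beta$ as a sum of two distinct positive roots. For $\SL_2$, this gives back both statements of \cite{W2} quoted above. Theorem~\ref{Main2} gives a closed formula for every group of PEL type. Finally, $k(\lambda)=0$ if and only if a unipotent element $u\ne1$ of $G(\BQ)$ is conjugate under $G(\BC)$ into the Levi subgroup defined by $\lambda$ (Theorem~\ref{Main3}). This never happens for regular $\lambda$.

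Section~\ref{S2} reduces the absence of weights to an estimate on the stalks of the intersection complex. It rests on \cite{W3,W4}, and is a pointwise variant of the criterion of \cite{W6}. Section~\ref{S3} states the main results and their corollaries, and discusses special cases. One of these leads us to amend the criterion of \cite{Ca1}.

Section~\ref{S4} contains the proofs. The stalks are weighted cohomology groups of the linear parts of the maximal parabolic subgroups \cite{GHM,LR}. By moving the weight profile, we bound them in terms of square-integrable harmonic forms on Levi subgroups. This step is a weak topological form of Franke's filtration \cite{Fr} and of Saper's theory of micro-support \cite{Sap}; the relation of Franke's filtration to Hodge theory was studied by Nair \cite{Na2}. The central point is then an inequality (Proposition~\ref{Key}), obtained by letting the parabolic subalgebra of a Vogan--Zuckerman module act on the base point of a self-adjoint cone. It refines the purity estimate behind the proofs of Zucker's conjecture \cite{Lo,SS}, and uses no classification. To show that the resulting bound is attained, we construct automorphic forms by limit multiplicities \cite{RS,Sav} and, following Clozel \cite{Cz1}, by automorphic induction.

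Three limitations should be pointed out. Sharpness is proved for sufficiently small level only. Outside the PEL case, we have to assume that the coefficients come from a relative Chow motive. And for factors of type $B_n$, $n\ge3$, over a field $L\ne\BQ$, there are certain singular weights for which we only prove that the closed formula is an upper bound for $k(\lambda)$. Such factors do not occur in PEL data, and Theorems~\ref{Main1} and \ref{Main3} hold for them without exception.

\medskip
{\bf Notation and conventions}: Coefficients are taken in a number field $F\subset\BC$. Motives over a base are constructible Beilinson motives \cite{CD}, with the weight structure of \cite{Bo,He}. A motive is \emph{without weights} $\alpha,\ldots,\beta$ if it is the middle term of an exact triangle whose first term has weights $<\alpha$ and whose third term has weights $>\beta$. A weight \emph{occurs} if the motive is not without that weight. We write $H_!^*$ for the image of $H_c^*$ in $H^*$. Arithmetic groups are neat, and their cohomology is that of their locally symmetric space. The minimum of the empty set is $\infty$.

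\section{A criterion on the absence of weights}\label{S2}

Fix Shimura data $(G,\CH)$ of Hodge type, with reflex field $E\subset\BC$, and a neat level $K\subset G(\BA_f)$. Let $S$ be the Shimura variety, $j:S\to S^*$ its Baily--Borel compactification, $i:\partial S^*\to S^*$ the boundary, and $a$ the structure morphism of $S^*$. Let $f:A\to S$ be a Kuga--Sato family, that is, the Abelian scheme given by a unipotent extension of $(G,\CH)$ of type $\{(-1,0),(0,-1)\}$ \cite{P}. The basic examples are the powers of the universal Abelian scheme.

Let $V$ be a representation of $G$ over $F$, whose associated variation of Hodge structure $\BV$ is pure of weight $r$. \emph{We assume given a direct factor $N$ of the Chow motive $f_*\one_A$ over $S$, whose Hodge realization is $\BV[-r]$.} For PEL data, Ancona \cite[Thm.~8.6]{Anc} provides such an $N$ for every irreducible $V$, up to Tate twist. (In type $D$, one adds to $V$ its conjugates under the full group of orthogonal similitudes. By Theorem~\ref{Main2}, this does not affect any of our statements.)

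Denote by $\Mgm(N)$, $\Mcgm(N)$ and $\dMgm(N)$ the duals of $a_*j_*N$, $a_*j_!N$ and $a_*i_*i^*j_*N$. They are the direct factors of the motive, the motive with compact support and the boundary motive of $A$ which correspond to $N$ \cite[Sect.~3]{W6}.

From now on, Hodge weights of objects constructed from a pure variation are counted \emph{after subtracting the weight of that variation}. Let $IC(\BV)$ be the intersection complex on $S^*(\BC)$, normalized so as to restrict to $\BV$ in degree zero. For $0\le k\le\infty$, consider the condition
\[
(C_k)\qquad H^n\bigl(IC(\BV)_x\bigr)\ \text{has weights}\ \le n-k,\ \text{for all}\ n\ \text{and all}\ x\in\partial S^*(\BC).
\]

\begin{Thm}\label{Crit}
If $\BV$ and $\BV^\vee$ satisfy $(C_k)$, then $i^*j_*N$ is without weights $-k+1,\ldots,k$, and $\dMgm(N)$ is without weights $-k,\ldots,k-1$. For $k=\infty$, both motives vanish.
\end{Thm}

\begin{proof}
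The weight structure is bounded, so we may assume $k<\infty$. Let $\bar f:\bar A\to S^*$ be a smooth projective toroidal compactification of $f$. By \cite[Thm.~0.1, Thm.~0.2]{W4}, $N$ extends to a direct factor $\bar N$ of $\bar f_*\one_{\bar A}$ with Betti realization $IC(\BV)[-r]$. The Hodge realization of \cite{Tu} lifts the Betti realization, respects weights, and commutes with the six operations. It therefore sends $\bar N$ to the Hodge module $IC(\BV)[-r]$.

Let $x\in\partial S^*(\BC)$. The fibre $\bar f^{-1}(x)$ is stratified by torsors under tori over Abelian varieties, or quotients of such by finite groups (\cite[Chap.~6, 7]{P}, \cite[Sect.~8]{W4}). By proper base change and localization, $x^*\bar N$ lies in the dense triangulated category generated by Tate twists of motives of complex Abelian varieties. On this category, the Hodge realization detects weights \cite[Thm.~1.13]{W3}. Thus $x^*\bar N$ has weights $\le-k$.

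Every point $y$ of the scheme $\partial S^*$ is the image of such an $x$. Extension of the base field is weight exact, and it is faithful by continuity and transfer. By orthogonality, $y^*\bar N$ has weights $\le-k$ too. Upper bounds on weights can be tested at points \cite[Sect.~2.3]{Bo}, hence $i^*\bar N$ has weights $\le-k$.

The Verdier dual of $\bar N$ is a direct factor of $\bar f_*\one_{\bar A}(\dim A)[2\dim A]$, and the same argument applies to it. Duality reverses weights, so $i^!\bar N$ has weights $\ge k$. The exact triangle
\[
i^*\bar N\longrightarrow i^*j_*N\longrightarrow i^!\bar N[1]\longrightarrow i^*\bar N[1]
\]
proves the first claim. The second follows, since proper direct images are weight exact.
\end{proof}

\section{Statement of the main results}\label{S3}

Let $\Fg$ be the Lie algebra of $G^\der$, and let $Q$ be a maximal proper parabolic $\BQ$-subgroup of $G^\der$. We recall its structure from \cite[Chap.~III, Sect.~4]{AMRT}. The choice of a rational Levi subgroup $G_0$ gives an element $H_Q\in\Fg$ and a grading
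\[
\Fg=\Fg_{-2}\oplus\Fg_{-1}\oplus\Fg_0\oplus\Fg_1\oplus\Fg_2
\]
by its eigenvalues. The unipotent radical of $Q$ has Lie algebra $\Fn=\Fg_1\oplus\Fg_2$, with centre $\Fu=\Fg_2$. The algebra $\Fg_0$ is the orthogonal direct sum of two ideals: $\Fm:=[\Fg_2,\Fg_{-2}]$, and the centralizer of $\Fu$. The connected subgroup $M$ with Lie algebra $\Fm$ is the \emph{linear part} of $Q$. The Lie algebra of its split centre is spanned by $H_Q$. Put $\rho_Q:=\frac12\mathrm{tr}(\mathrm{ad}\,|\,\Fn)$, and write $H^p(\Fn,V)_h$ for the subspace of $H^p(\Fn,V)$ on which $H_Q$ acts by $h$.

\begin{Def}\label{Defk}
Let $k(V)$ be the minimum of $p+q+h$, taken over all $Q$ and all integers $p$, $q$ and $h\ge-\rho_Q(H_Q)$ such that
\[
H^q_!\bigl(\Gamma,H^p(\Fn,V)_h\bigr)\ne0
\]
for some congruence subgroup $\Gamma$ of $M(\BQ)$. For the irreducible complex representation $V_\lambda$ of $G^\der$ of highest weight $\lambda$, put $k(\lambda):=k(V_\lambda)$.
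\end{Def}

\begin{Thm}\label{Main1}
Put $k:=k(V)$. Then $k\ge0$, and the following hold.\\[1mm]
(a)~The motive $i^*j_*N$ is without weights $-k+1,\ldots,k$, and $\dMgm(N)$ is without weights $-k,\ldots,k-1$. If $k=\infty$, both are zero, and $\Mgm(N)\cong\Mcgm(N)$ is a Chow motive.\\[1mm]
(b)~If $k<\infty$, then the weights $-k-1$ and $k$ occur in $\dMgm(N)$, once $K$ is replaced by any sufficiently small open subgroup.
\end{Thm}

Let us make $k$ explicit. It is the minimum of the $k(\lambda)$ over the constituents $V_\lambda$ of $V\otimes_F\BC$. In turn, $k(\lambda)$ is the minimum of the corresponding numbers for the isotropic $\BQ$-simple factors of $G^\der$. Consider one such factor. It is isogenous to $\Res_{L/\BQ}\CG$, with $L$ totally real and $\CG$ absolutely simple. Let $I_L$ be the set of real places of $L$, and write $\lambda=(\lambda_\sigma)_{\sigma\in I_L}$. By the classification of data of Hodge type \cite[Sect.~1.3, 2.3]{De}, we are in one of three cases, up to isogeny.
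\begin{enumerate}
\item[(I)] $\CG$ is $\mathrm{Sp}_{2n}$, or the special unitary group of a hermitian form over a CM field, or of type $B_n$ with $n\ge3$, or of type $D_n$ with $n\ge4$.
\item[(II)] $\CG$ is of type $C_n$, $n\ge2$, and is defined by a hermitian form over a totally indefinite quaternion division algebra $D$ over $L$.
\item[(III)] $\CG$ is of type $A_{n-1}$, and is defined by a hermitian form over a central division algebra $D$ of degree $d\ge2$ over a CM field $L'$.
\end{enumerate}

\begin{Def}
(a)~In cases (I) and (II), a \emph{parallel family} consists of positive roots $\beta_\sigma$, $\sigma\in I_L$, all of the same length, and short in case~(II), such that $\langle\lambda_\sigma+\rho,\beta_\sigma^\vee\rangle$ is independent of $\sigma$. Its \emph{cost} is
\[
\sum_\sigma\bigl(\langle\lambda_\sigma,\beta_\sigma^\vee\rangle+\varepsilon(\beta_\sigma)\bigr),
\]
where $\varepsilon(\beta)$ is the number of unordered pairs of distinct positive roots with sum $2\beta$. (It is zero if $\beta$ is simple, or of maximal length.)\\[1mm]
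(b)~In case (III), write $\lambda_\sigma=(\lambda_{\sigma,1}\ge\ldots\ge\lambda_{\sigma,n})\in\BZ^n$. Let $\Lambda_\sigma$ be the set of the integers $x=\lambda_{\sigma,l}-l$, and put $\lambda_\sigma[x]:=\lambda_{\sigma,l}$. A \emph{parallel family} consists of an integer $t\ge1$, a divisor $m$ of $d$, and subsets $X_\sigma\subset\Lambda_\sigma$, each a disjoint union of $d/m$ blocks of $m$ consecutive integers, such that $X_\sigma-t\subset\Lambda_\sigma\setminus X_\sigma$. Its \emph{cost} is
\[
\sum_\sigma\Bigl(\sum_{x\in X_\sigma}\bigl(\lambda_\sigma[x]-\lambda_\sigma[x-t]\bigr)+\frac{d(d-m)}2-\#\{(x,x')\in X_\sigma^2:x-x'>t\}\Bigr).
\]
(c)~Let $c(\lambda)$ be the minimal cost of a parallel family.
\end{Def}

\begin{Thm}\label{Main2}
For an isotropic $\BQ$-simple factor, we have
\[
\sum_\sigma\ \min_{\alpha\ \mathrm{simple}}\langle\lambda_\sigma,\alpha^\vee\rangle\ \le\ k(\lambda)\ \le\ c(\lambda),
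\]
and $k(\lambda)=\infty$ if and only if there is no parallel family. Moreover,
\[
k(\lambda)=c(\lambda),
\]
except possibly when $\CG$ is of type $B_n$, $n\ge3$, and $\lambda_\sigma$ vanishes on the coroot of the short simple root for some, but not all $\sigma$. In particular, equality holds for all PEL data.
\end{Thm}

We return to arbitrary $G$. Let $G_\lambda$ be the Levi subgroup of $G_\BC$ whose roots are those orthogonal to $\lambda$.

\begin{Thm}\label{Main3}
We have $k(\lambda)=0$ if and only if some unipotent element $u\ne1$ of $G(\BQ)$ is conjugate under $G(\BC)$ to an element of $G_\lambda$.
\end{Thm}

The three theorems are proved in Section~\ref{S4}. We first draw their consequences.

\begin{Cor}\label{Int}
The motive $\dMgm(N)$ is without weights $-1$ and $0$ at all levels if and only if, for every highest weight $\lambda$ of $V$, no unipotent $u\ne1$ in $G(\BQ)$ is conjugate into $G_\lambda$. This holds in particular if these weights are regular. Whenever it holds, we have $k=k(V)\ge1$, and:\\[1mm]
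(a)~$\Mgm(N)$ is without weights $-k,\ldots,-1$, and $\Mcgm(N)$ is without weights $1,\ldots,k$. The interior motive $\Gr_0\Mgm(N)\cong\Gr_0\Mcgm(N)$ is defined. It is a Chow motive over $E$, and $\mathrm{End}(\Mgm(N))$ acts on it. In particular, so do the Hecke operators.\\[1mm]
(b)~It is canonically a direct factor of the motive of every smooth compactification of $A$. Its realizations are given by interior cohomology of $S$ with coefficients in $V$, which coincides with intersection cohomology.\\[1mm]
(c)~The map on motivic cohomology
\[
\Hom\bigl(\Gr_0\Mgm(N),\BZ(n)[p]\bigr)\longrightarrow\Hom\bigl(\Mgm(N),\BZ(n)[p]\bigr)
\]
is surjective if $2n-p\le k$, and bijective if $2n-p<k$.
\end{Cor}

\begin{proof}
The equivalence follows from Theorems~\ref{Main1} and \ref{Main3}. If $\lambda$ is regular, then $G_\lambda$ is a torus. Given the absence of weights, (a) and (b) are \cite[Sect.~4]{W1} and \cite[Thm.~3.4, Thm.~3.5, Rem.~3.13]{W6}. For (c), we argue as in \cite{W2}. The fibre of $\Mgm(N)\to\Gr_0\Mgm(N)$ has weights $\le-k-1$, and $\BZ(n)[p]$ is pure of weight $p-2n$. Now use orthogonality.
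\end{proof}

Let us look at some special cases. For Hilbert--Blumenthal varieties, there is one positive root at each place. Thus $k=r$ if the $r_\sigma$ are all equal, and $k=\infty$ otherwise.

In case (I) with $L=\BQ$, the number $k(\lambda)$ is the minimum of $\lambda$ on the simple coroots. For Siegel varieties of any genus $n$, and $\lambda=(k_1\ge\ldots\ge k_n\ge0)$, this reads
\[
k(\lambda)=\min(k_1-k_2,\ldots,k_{n-1}-k_n,k_n).
\]
For $n=2$, this is the value found in \cite{W5}. The rational form matters: for a group of type $C_2$ over $\BQ$ in case (II), we get $k(\lambda)=k_1-k_2$, even when $k_2=0$.

For Hilbert--Siegel varieties of genus $n$, we have $k(\lambda)=0$ if and only if either $k_{n,\sigma}=0$ for all $\sigma$, or each $\lambda_\sigma$ has two equal entries. For $n=2$, the criterion stated as Theorem~2 in the introduction of \cite{Ca1} requires in the second alternative that $\kappa_\sigma:=k_{1,\sigma}=k_{2,\sigma}$ be independent of $\sigma$. This restriction has to be dropped, as one can see directly. Let $Q$ be the Siegel parabolic, and $g=[L:\BQ]$. Then $H^g(\Fn,V_\lambda)$ contains the representation of $\Res_{L/\BQ}\GL_2$ of highest weight $(\kappa_\sigma,-\kappa_\sigma-2)_\sigma$. Its central character is $\mathrm{Norm}^{-2}$, whatever the $\kappa_\sigma$ are. Hilbert cusp forms of weight $(2\kappa_\sigma+4)_\sigma$ therefore give interior classes with $p=q=g$ and $h=-2g$.

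\section{Proof of the main results}\label{S4}

Until the proof of Theorem~\ref{Main1}, we use complex coefficients and take $V=V_\lambda$. Fix $Q$ as in Section~\ref{S3}. Let $M^1\subset M$ be the connected kernel of the rational characters of $M$. Its Lie algebra is the orthogonal complement of $H_Q$ in $\Fm$ for the Killing form of $\Fg$, and it contains all (neat) arithmetic subgroups of $M$.

Let $\Fh$ be a Cartan subalgebra of $\Fg_{0,\BC}$, and let $\mu\in\Fh^*$ be conjugate to $\lambda+\rho$. Call a root $\alpha$ \emph{$\mu$-positive} if $\mu(\alpha^\vee)>0$. Subtracting from $\mu$ half the sum of these roots, we get a conjugate $\lambda_\mu$ of $\lambda$, which is dominant for them. If $\Fs$ is a sum of root spaces, let $\Fs^+$ be its $\mu$-positive part, and put $\nu(\Fs):=\dim\Fs/\Fs^+$.

By Kostant's theorem, the irreducible $G_0$-constituents of $H^*(\Fn,V)$ are indexed by the $\mu$, up to conjugation by $G_0(\BC)$. The constituent of $\mu$ lies in $H^p(\Fn,V)_h$, where
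\begin{equation}\label{Kos}
p=\nu(\Fg_1)+\nu(\Fu),\qquad h=\mu(H_Q)-\rho_Q(H_Q)=\lambda_\mu(H_Q)-\nu(\Fg_1)-2\nu(\Fu).
\end{equation}
Its restriction to $M^1$ is a multiple of the irreducible representation $U_\mu$ with infinitesimal character $\mu$.

\begin{Def}
A triple $(Q,\mu,q)$ with $\mu(H_Q)\ge0$ is \emph{interior} if $H^q_!(\Gamma,U_\mu)\ne0$ for some congruence subgroup $\Gamma$ of $M(\BQ)$. It is \emph{harmonic} if the locally symmetric space of some such $\Gamma$ carries a non-zero square-integrable harmonic $q$-form with values in $U_\mu$. Its \emph{defect} is
\[
\delta(Q,\mu,q):=\lambda_\mu(H_Q)+q-\nu(\Fu).
\]
\end{Def}

By \eqref{Kos}, the defect equals $p+q+h$. So $k(\lambda)$ is the minimal defect of an interior triple. Let $k_2(\lambda)$ be the minimal defect of a harmonic triple. Interior classes have square-integrable harmonic representatives, hence $k_2(\lambda)\le k(\lambda)$. We shall prove $(C_k)$ for $k=k_2(\lambda)$, and then show that $k_2(\lambda)=k(\lambda)$.

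\medskip
We start with the defect of a single triple. Fix a Cartan involution $\theta$ of $\Fg_\BR$ with $\theta H_Q=-H_Q$, and write $\Fm_\BR=\Fk\oplus\Fp$. The group $M(\BR)^0$ acts transitively on an open self-adjoint cone in $\Fu_\BR$ \cite[Chap.~III, Sect.~4]{AMRT}. This cone has a base point $e$ such that $(e,H_Q,-\theta e)$ is an $\mathfrak{sl}_2$-triple, $[\Fk,e]=0$, and
\begin{equation}\label{cone}
\Fp\longrightarrow\Fu_\BR,\quad X\longmapsto[X,e]
\end{equation}
is an isomorphism of $\Fk$-modules.

Let $\Ft$ be a Cartan subalgebra of $\Fk$, and $\Fa$ its centralizer in $\Fp$. Then $\Ft\oplus\Fa$ is a fundamental Cartan subalgebra of $\Fm_\BR$, so no root of $\Fm$ vanishes on $\Ft$. Extend it to a Cartan subalgebra $\Fh$ of $\Fg_{0,\BC}$. The roots in $\Fu$ vanish on the added summand. Let $B$ be the set of those which vanish on $\Ft$. The others form
\[
q_0:=\tfrac12(\dim\Fu-\#B)
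\]
pairs $\{\gamma,\bar\gamma\}$, where $\bar\gamma$ equals $\gamma$ on $\Fa$ and $-\gamma$ on $\Ft$. All these objects decompose according to the real places $\sigma\in I_L$ of the simple factor defining $Q$. In particular, $B=\coprod_\sigma B_\sigma$.

Call $\mu\in\Fh^*$ \emph{balanced} if $\mu(H_Q)\ge0$, and $\mu$ vanishes on the orthogonal complement of $H_Q$ in $\Fa$.

\begin{Lem}\label{Roots}
(a)~The coroots $\beta^\vee$, $\beta\in B$, form an orthogonal basis of $\Fa$, and their sum is $H_Q$. No $B_\sigma$ is empty.\\[1mm]
(b)~If $\mu$ is balanced, then $\mu(\beta^\vee)=\mu(H_Q)\,|\beta^\vee|^2/|H_Q|^2>0$ for all $\beta\in B$, and $e\in\Fu^+$.\\[1mm]
(c)~If $\mu$ is balanced, then $q_0-\nu(\Fu)\ge\sum_{\beta\in B}\varepsilon(\beta)$, where $\varepsilon$ refers to $\mu$-positive roots. Equality holds if each $B_\sigma$ has one element.
\end{Lem}

\begin{proof}
(a)~We have $e=\sum_{\beta\in B}e_\beta$ with $e_\beta\in\Fg^\beta$. Taking $\Ft$-invariants in \eqref{cone} shows that $B$ is a basis of $\Fa^*$. For $\beta\ne\beta'$ in $B$, the sum $\beta+\beta'$ is not a root, since it has degree $4$. Nor is the difference, since it would be a root of $\Fm$ vanishing on $\Ft$. So $B$ is orthogonal, and $\beta(H_Q)=2$ gives $H_Q=\sum\beta^\vee$. This element has a non-zero component at each $\sigma$.

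(b)~The formula follows from (a). Its value is not zero, since $\mu$ is regular.

(c)~We have $(\mu,\gamma+\bar\gamma)>0$ for each root $\gamma$ in $\Fu$, since $\gamma(H_Q)>0$. So $q_0-\nu(\Fu)$ is the number of pairs $\{\gamma,\bar\gamma\}$, $\gamma\notin B$, both of whose members are $\mu$-positive. The integers $\gamma(\beta^\vee)$, $\beta\in B$, are non-negative, because $\gamma+\beta$ is not a root, and their sum is $2$. Now let $\gamma,\gamma'$ be any roots with $\gamma+\gamma'=2\beta$, $\beta\in B$. Both lie in $\Fu$, and both must take the value $2$ on $\beta^\vee$. So they agree with $\beta$ on $\Fa$, and $\gamma'=\bar\gamma$. This gives the inequality. If $B_\sigma=\{\beta\}$, then $\gamma+\bar\gamma=2\beta$ for every root $\gamma$ in $\Fu_\sigma$, whence the last claim.
\end{proof}

\begin{Prop}\label{Key}
Let $(Q,\mu,q)$ be harmonic. After conjugation by $G_0(\BC)$, the weight $\mu$ is balanced. We have $q\ge\nu(\Fu)$, and hence
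\[
\delta(Q,\mu,q)\ \ge\ \sum_{\beta\in B}\lambda_\mu(\beta^\vee),
\]
a sum of non-negative integers.
\end{Prop}

\begin{proof}
By \cite{BG}, there is an irreducible unitary representation $\pi$ of $M^1(\BR)^0$ in the discrete spectrum of $\Gamma$, such that $\pi\otimes U_\mu$ has non-zero relative Lie algebra cohomology in degree $q$. By \cite[Thm.~5.5, Thm.~5.6]{VZ}, $\pi$ is cohomologically induced from a $\theta$-stable parabolic subalgebra of $\Fm_\BC$, defined by an element of $\sqrt{-1}\,\Ft$. Let $\Fq=\Fl\oplus\Fv$ be its opposite. By the same theorems,
\[
q\ge\dim(\Fv\cap\Fp_\BC)=\dim\Fp_\BC/(\Fq\cap\Fp_\BC),
\]
and $U_\mu^{\Fv}$ is a line on which the Levi subgroup acts by a unitary character.

Choose a $\theta$-stable system of positive roots of $\Fm$ contained in $\Fq$, and take $\mu\in\Fh^*$ dominant for it. The half sum of these roots vanishes on $\Fa$. The highest weight of $U_\mu$ is both real and imaginary on $\Fa\cap H_Q^\perp$, so it vanishes there. Thus $\mu$ is balanced.

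If $\alpha$ is a simple root of $\Fl$, then $\mu(\alpha^\vee)=1$. Since $\mu(\alpha^\vee)$ is the sum of $\lambda_\mu(\alpha^\vee)$ and the height of $\alpha^\vee$, it follows that
\begin{equation}\label{simple}
\alpha\ \text{is simple among the $\mu$-positive roots of}\ \Fg,\ \text{and}\ \lambda_\mu(\alpha^\vee)=0.
\end{equation}
A root obtained by subtracting a simple root from a different positive root is positive. Therefore $\Fu^+$ is stable under $\Fq$. It contains $e$ by Lemma~\ref{Roots}~(b), hence it contains $[\Fq\cap\Fp_\BC,e]$. By \eqref{cone},
\[
\nu(\Fu)\le\dim\Fp_\BC/(\Fq\cap\Fp_\BC)\le q.
\]
The last claim follows from Lemma~\ref{Roots}~(a) and (b).
\end{proof}

Next, we relate weighted cohomology to harmonic forms. Let $R$ be any connected reductive $\BQ$-group, $U$ an irreducible representation, $Y$ the locally symmetric space of a congruence subgroup, and $\widehat Y$ its reductive Borel--Serre compactification. Its strata $Y_P$ are indexed by classes of rational parabolic subgroups $P$, and the closure of $Y_P$ is $\widehat Y_P$. Let $\Fa_0$ be the Lie algebra of a maximal split torus, $\Delta$ a set of simple rational roots, and $\varpi_\alpha$ the fundamental coweights. We use the standard conjugate of $P$ to define $\Fa_P\subset\Fa_0$, $\rho_P\in\Fa_P^*\subset\Fa_0^*$, and the set $\Delta_P$ of simple roots not in the Levi subgroup. The \emph{exponent} of a vector of $\Fa_P$-weight $\chi$ in the Koszul complex $C^\bullet(\Fn_P,U)$, or in its cohomology, is $\chi+\rho_P$.

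Let $\eta\in\Fa_0^*$ restrict on $\Fa_R$ to the exponent of $U$. Denote by $\CW^\eta(U)$ the weighted complex of \cite[Sect.~13, 14]{GHM} of profile $\eta-\rho$. It consists of the special differential forms whose restriction to each $Y_P$ takes values in the part of $C^\bullet(\Fn_P,U)$ with exponents $\xi$ satisfying
\begin{equation}\label{trunc}
(\xi-\eta)(\varpi_\alpha)\ge0\quad\text{for all}\ \alpha\in\Delta_P.
\end{equation}

\begin{Prop}\label{Wall}
Assume that $\eta$ is anti-dominant, and that $H^n(\widehat Y,\CW^\eta(U))\ne0$. Then there are a parabolic subgroup $P\subset R$, possibly equal to $R$, an irreducible constituent $U'$ of $H^p(\Fn_P,U)$, and a non-zero square-integrable harmonic $q$-form on $Y_P$ with values in $U'$, such that $p+q\le n$, and the exponent of $U'$ lies in the convex hull of the Weyl orbit of $\eta$.
\end{Prop}

\begin{proof}
We use induction on $\#\Delta$. Let $\eta_0$ be the exponent of $U$, which is the average of the Weyl orbit of $\eta$. Put $\eta_t:=\eta_0+t(\eta-\eta_0)$ for $0\le t\le1$. We have $\eta(\varpi_\alpha)\le0$ for all $\alpha$. So the complexes $\CW^{\eta_t}(U)$ increase with $t$, take finitely many values, and do not change when $t$ is increased slightly. Let $t$ be minimal such that $\CW:=\CW^{\eta_t}(U)$ has non-zero $H^n$.

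Put $J:=\Delta$ if $t=0$, and $J:=\{\alpha:\eta(\varpi_\alpha)<0\}$ if $t>0$. Define $\CW'\subset\CW$ by making the inequalities \eqref{trunc} for $\eta_t$ strict when $\alpha\in J$. If $t>0$, then $\CW'$ is the complex for a slightly smaller parameter, and $H^n(\CW')=0$.

Suppose first that $H^n(\CW')\to H^n(\CW)$ is not zero. Then $t=0$, and $\CW'$, $\CW$ are the upper and lower middle weighted complexes. Sections of the upper middle complex are square-integrable \cite{Na1}, and integration puts $H^*(\CW)$ in duality with upper middle weighted cohomology of the dual coefficients \cite[Sect.~20]{GHM}. We thus find closed square-integrable forms $\omega$, $\omega'$, with $\omega$ of degree $n$ and $\int\omega\wedge\omega'\ne0$. As $Y$ is complete, the harmonic projection of $\omega$ is not zero. We may take $P=R$. This covers in particular the case $\Delta=\emptyset$.

Otherwise, $H^n(\CW/\CW')\ne0$. For $\Delta_P\subset J$, let $\CW_P$ be the quotient of the restriction of $\CW$ to $\widehat Y_P$ where equality holds in \eqref{trunc} for all $\alpha\in\Delta_P$. The sequence
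\[
0\longrightarrow\CW'\longrightarrow\CW\longrightarrow\bigoplus_{\#\Delta_P=1}\CW_P\longrightarrow\bigoplus_{\#\Delta_P=2}\CW_P\longrightarrow\ldots
\]
is exact. Indeed, on the part of a stalk with given exponent, it is the augmented cochain complex of the simplex spanned by the $\alpha\in J$ for which equality holds. Hence $H^{n'}(\CW_P)\ne0$ for some $P\ne R$ and some $n'\le n$.

As a complex of representations of the Levi quotient of $P$, the Koszul complex is quasi-isomorphic to its cohomology. So $\CW_P$ is quasi-isomorphic to the sum of the complexes $\CW^{\eta_t-\rho_P}(U')[-p]$ on $\widehat Y_P$, where $U'$ runs through the constituents of the $H^p(\Fn_P,U)$ with exponent $\eta_t|_{\Fa_P}$. The profile $\eta_t-\rho_P$ is anti-dominant for the Levi quotient, and the induction hypothesis applies. We conclude by transitivity of Kostant's decomposition, noting that $\rho_P$ is fixed by the Weyl group of the Levi quotient, and that $\eta_t$ lies in the convex hull of the orbit of $\eta$.
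\end{proof}

Before estimating the stalks, let us note that $(C_k)$ makes sense for the complex local system attached to $V_\lambda$. For polarizable pure variations $\BV'$, $\BV''$, evaluation $\Hom(\BV',\BV'')\otimes\BV'\to\BV''$ is a morphism of variations, by the theorem of the fixed part. Every morphism of the underlying complex local systems therefore respects our normalized weight filtrations. So these filtrations pass to complex direct factors, and depend only on the local system.

\begin{Prop}\label{Stalk}
The local system $\BV$ attached to $V_\lambda$ satisfies $(C_k)$ for $k=k_2(\lambda)$.
\end{Prop}

\begin{proof}
Each component of $S^*_\BC$ has a finite cover by a product of Baily--Borel compactifications, one for each $\BQ$-simple factor of $G^\der$. (Such a factor, multiplied by a maximal torus through a special point, underlies Shimura data of Hodge type.) The complex $IC(\BV)$ is a direct factor of the direct image of an external product of intersection complexes. All stalks of these have weights $\le n$ in degree $n$, by purity. By the K\"unneth formula, we may assume that $G^\der$ is $\BQ$-simple.

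Then $\Fa_0$ has a basis $(H_l)$, with dual basis $(\epsilon_l)$, such that the rational roots are the $\pm\epsilon_l\pm\epsilon_{l'}$, the $\pm2\epsilon_l$, and possibly the $\pm\epsilon_l$. Each non-empty set $I$ of indices defines a maximal parabolic subgroup $Q_I$, with grading element $H_I=\sum_{l\in I}H_l$. Its linear part $M_I$ has the rational roots $\epsilon_l-\epsilon_{l'}$, and $\Fu_I$ has the weights $\epsilon_l+\epsilon_{l'}$, for $l,l'\in I$. After conjugation by $G(\BQ)$, our boundary point $x$ lies on a stratum attached to $Q=Q_I$, with $I=\{1,\ldots,s\}$.

We use two known results. By \cite[Thm.~23.2]{GHM}, $IC(\BV)$ is the direct image of the complex $\CW^0(V)$ on the reductive Borel--Serre compactification. The fibre of the latter over $x$ is $\widehat Y$, for a congruence subgroup of $M$. By Looijenga and Rapoport \cite{LR}, the resulting grading of $H^n(IC(\BV)_x)$ by the eigenvalues of $H_Q$, which is the one given by the local Hecke operators, splits the weight filtration; the eigenvalue $h$ corresponds to the weight $-h$. (See \cite[Sect.~4]{Ni} for a detailed account of this comparison.)

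The fundamental coweights of $G^\der$ are positive multiples of the $H_1+\ldots+H_l$. The truncation condition for $l=s$ says that $y:=h+\rho_Q(H_Q)\ge0$. The conditions for $l<s$ are \eqref{trunc} for the group $M$ and
\[
\eta:=y\,\epsilon_s-\rho_Q.
\]
So $\Gr^W_{-h}H^n(IC(\BV)_x)$ vanishes if $y<0$. If $y\ge0$, it is the sum of the spaces $H^{n-p}(\widehat Y,\CW^\eta(U))$, for $U$ running through the irreducible $M$-constituents of the $H^p(\Fn,V)_h$. Assume that one of these is not zero. We have to show that $n+h\ge k_2(\lambda)$.

The profile $\eta$ is anti-dominant. Proposition~\ref{Wall} gives a parabolic subgroup $P$ of $M$, a constituent $U'$ of $H^{p'}(\Fn_P,U)$, and a harmonic $q$-form, with $p+p'+q\le n$. We may suppose that $P$ is standard, attached to a partition of $I$ into consecutive intervals $I_1,\ldots,I_b$. By Kostant's theorem, $U'$ belongs to a conjugate $\mu$ of $\lambda+\rho$ on a Cartan subalgebra containing $\Fa_0$. We have $p'=\nu(\Fn_P)$, and \eqref{Kos} holds. Hence
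\begin{equation}\label{total}
n+h\ \ge\ \lambda_\mu(H_I)+q+\nu(\Fn_P)-\nu(\Fu_I).
\end{equation}
The restriction of $\mu$ to $\Fa_P$ is the exponent of $U'$ plus $\rho_Q$. It lies in the convex hull of $y\epsilon_1,\ldots,y\epsilon_s$. Therefore $\mu(H_{I_l})\ge0$ for all $l$.

By the Peirce decomposition of the cone \cite[Chap.~II, Sect.~3]{AMRT}, the Levi subgroup of $P$ is the almost direct product of the $M_{I_l}$ and of a group with compact real points. So $Y_P$ is finitely covered by a product of locally symmetric spaces of congruence subgroups of the $M_{I_l}$. The K\"unneth formula for harmonic forms gives $q=\sum q_l$, with all triples $(Q_{I_l},\mu,q_l)$ harmonic.

For $l<l'$, let $\Fn_{ll'}$ and $\Fu_{ll'}$ be the sums of the root spaces of the $\epsilon_v-\epsilon_{v'}$, resp.\ of the $\epsilon_v+\epsilon_{v'}$, with $v\in I_l$ and $v'\in I_{l'}$. Thus
\[
\Fn_P=\bigoplus_{l<l'}\Fn_{ll'},\qquad\Fu_I=\bigoplus_l\Fu_{I_l}\oplus\bigoplus_{l<l'}\Fu_{ll'}.
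\]
By Proposition~\ref{Key} and Lemma~\ref{Roots}~(b), there is an $\mathfrak{sl}_2$-triple $(e',H_{I_{l'}},f')$ with $e'\in\Fu_{I_{l'}}^+$; this statement is unaffected by the conjugation made there. The triple acts on $\Fn_{ll'}\oplus\Fu_{ll'}$ with weights $-1$ and $1$. So $\mathrm{ad}\,e'$ maps $\Fn_{ll'}$ isomorphically to $\Fu_{ll'}$, and it maps $\Fn_{ll'}^+$ into $\Fu_{ll'}^+$. Thus $\nu(\Fu_{ll'})\le\nu(\Fn_{ll'})$, and \eqref{total} gives
\[
n+h\ \ge\ \sum_l\delta(Q_{I_l},\mu,q_l).
\]
Each summand is at least $k_2(\lambda)$, and $k_2(\lambda)\ge0$ by Proposition~\ref{Key}.
\end{proof}

To evaluate $k_2(\lambda)$, fix an isotropic $\BQ$-simple factor. We need the following descriptions of the sets $B_\sigma$, which are read off from the classical groups.

In types $A$ and $C$, the group $Q$ stabilizes a totally isotropic subspace, of dimension $s$ say, over the division algebra $D$ of degree $d$ which defines $\CG$. Here we allow $d=1$. Put $b:=sd$. Up to isogeny and restriction of scalars, $M^\der$ is $\SL_s(D)$. In type $A$, the cone at $\sigma$ consists of the positive definite hermitian matrices of size $b$, and $\#B_\sigma=b$. In type $C$, it consists of the positive definite symmetric matrices of size $b$. Then $B_\sigma$ has $\lfloor b/2\rfloor$ short roots, and in addition one long root if $b$ is odd. All roots of $\Fm$ are short in this case.

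In types $B$ and $D$, a quadratic form defining $\CG$ has Witt index two, by the theorem of Hasse--Minkowski. For the stabilizer of an isotropic plane, $B_\sigma$ is a single long root. The same is true for the stabilizer of an isotropic line of a skew-hermitian form over a quaternion algebra. In type $B_n$, the remaining maximal parabolic subgroups stabilize an isotropic line. For them, $\Fm_\sigma^\der=\mathfrak{so}(2n-2,1)$, and $B_\sigma$ is a single short root.

We also recall some facts on $\GL_s(D)$, for $D$ as above; note that $D$ is split at infinity. By \cite{MW}, the discrete automorphic representations of $\GL_b$ are the representations $\Speh(\tau,m)$, for $m$ dividing $b$ and $\tau$ unitary cuspidal on $\GL_{b/m}$. By \cite[Thm.~5.1]{Bad}, those of $\GL_s(D)$ correspond bijectively to those of $\GL_b$ which are $D$-compatible, and the correspondence preserves archimedean components. Compatibility holds if $\tau$ is supercuspidal wherever $D$ ramifies, since the local character is then non-zero on the elliptic set.

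One passes between $\SL_s(D)$, $M$ and $\GL_s(D)$ by Chevalley's theorem on units. Indeed, let $\Gamma_1$ be a congruence subgroup of $\SL_s(D)$, and $\Theta$ a subgroup of finite index in the units of the centre. Taking reduced norms, one sees that $\Gamma_1\Theta$ contains a congruence subgroup of $\GL_s(D)$. In particular, every representation in the discrete spectrum of $\Gamma_1$ occurs in the restriction of the archimedean component of a discrete automorphic representation of $\GL_s(D)$.

Finally, let $\sigma$ be a complex place, and assume that the restriction of $\Speh(\tau,m)_\sigma$ to $\SL_b(\BC)$ has regular integral infinitesimal character. Integrality excludes complementary series, so the generic representation $\tau_\sigma$ is induced from unitary characters $\chi_1,\ldots,\chi_{b/m}$. Then $\Speh(\tau,m)_\sigma$ is induced from the characters $\chi_l\circ\det$ of $\GL_m(\BC)$. Its infinitesimal character consists of segments of length $m$. Its cohomology for $\SL_b(\BC)$, with the finite-dimensional coefficients determined by that character, begins in degree $b(b-m)/2$ \cite{En}.

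\begin{Prop}\label{Exist}
The cost of every parallel family is the defect of an interior triple. Hence $k(\lambda)\le c(\lambda)$.
\end{Prop}

\begin{proof}
In cases (I) and (II), the list above provides a $Q$ such that each $B_\sigma$ is a single root, of the same length as $\beta_\sigma$. Move $\beta_\sigma$ to that root by the Weyl group, and let $\mu$ be the image of $\lambda+\rho$. It is balanced, because the family is parallel. Here $\Fa$ is the centre of $\Fm_\BR$. So $U_\mu$ is trivial on the connected centre of $M^1$, and the quotient of $M^1$ by this torus has discrete series and a symmetric space of dimension $2q_0$. By limit multiplicities \cite{RS,Sav}, small congruence subgroups have non-zero cuspidal, hence interior, cohomology with coefficients in $U_\mu$ in degree $q_0$. (If $M$ is a torus, then $q_0=0$ and this is trivial.) By Lemma~\ref{Roots}~(a) and (c), $\delta(Q,\mu,q_0)$ is the cost of the family.

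In case (III), take $s=1$. The signatures at all places have both entries $\ge2$, so the symplectic representation involves the standard representation of each real factor, or its dual \cite[Sect.~1.3, 2.3]{De}. Our simple factor is therefore simply connected, and $M^\der=\Res_{L'/\BQ}\SL_1(D)$. This group is anisotropic, so all cohomology is interior.

At $\sigma$, the element $H_Q$ is diagonal with $d$ entries $1$ and $d$ entries $-1$, and $B_\sigma$ matches the former with the latter. Let $\mu$ have the coordinates $x\in X_\sigma$ at the entries $1$, and $x-t$ at the matching entries $-1$. Then $\mu$ is balanced, and
\begin{equation}\label{typeA}
\begin{split}
\lambda_\mu(H_Q)&=\sum_\sigma\sum_{x\in X_\sigma}\bigl(\lambda_\sigma[x]-\lambda_\sigma[x-t]\bigr),\\
\nu(\Fu)&=\sum_\sigma\#\{(x,x')\in X_\sigma^2:x-x'>t\}.
\end{split}
\end{equation}
It remains to produce cohomology in degree $q=[L:\BQ]\,d(d-m)/2$.

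The places of $L'$ where $D$ ramifies are split over $L$. Choose a totally real cyclic extension $L_1/L$ of degree $d/m$, having that local degree below each of them \cite[Chap.~X]{AT}. Index the places of the CM field $L_1L'$ above $\sigma$ by the blocks of $X_\sigma$. There is a unitary Hecke character $\chi$ of $L_1L'$ whose component at a block with centre $z_0\in\frac12\BZ$ is $(z/|z|)^{-2z_0}$, since this infinity type is trivial on a subgroup of finite index of the units. Twisting by a character of finite order, we can arrange that above the ramified places of $D$, the components of $\chi$ have trivial stabilizer in the Galois group of $L_1L'/L'$.

The automorphic induction $\tau$ of $\chi$ \cite{AC,Hen} is supercuspidal at these places, hence cuspidal. So $\Speh(\tau,m)$ comes from $\GL_1(D)$. By construction, its infinitesimal character on $M^\der$ is that of $U_\mu^\vee$. It thus contributes to $H^q(\Gamma_1,U_\mu)$, for a congruence subgroup $\Gamma_1$ of $\SL_1(D)$. As $U_\mu$ is trivial on the connected centre of $M^1$, Chevalley's theorem gives the same conclusion for a congruence subgroup of $M(\BQ)$.
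\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
We shall prove at the same time that, in all cases,
\begin{equation}\label{equal}
k_2(\lambda)=k(\lambda).
\end{equation}
Propositions~\ref{Key} and \ref{Exist} give the two inequalities of the theorem. Let $(Q,\mu,q)$ be a harmonic triple of defect $\delta$, with $\mu$, $\pi$ and $\Fl$ as in the proof of Proposition~\ref{Key}. We identify the $\mu$-positive roots with the positive roots, and $\lambda_\mu$ with $\lambda$. Since $k_2(\lambda)\le k(\lambda)\le c(\lambda)$, it suffices to show the following: a parallel family exists, and either $\delta\ge c(\lambda)$, or we are in the exceptional case and the triple is interior.

\emph{Cases (I) and (II).} Choose $\beta_\sigma\in B_\sigma$, all of the same length. In case (II), they are short, because $b$ is even. By Lemma~\ref{Roots}~(b), they form a parallel family. If they are of maximal length, its cost is at most $\delta$ by Proposition~\ref{Key}. This settles types $A$ and $D$, and the stabilizers of planes in type $B$.

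If $\pi$ is tempered, then $q\ge q_0$ \cite[Chap.~III, Thm.~5.1]{BoW}, and the cost is at most $\delta$ by Lemma~\ref{Roots}~(c). If the component $\pi_\sigma$ of the restriction of $\pi$ to $M^\der$ is not tempered, then the derived algebra of $\Fl_\sigma$ is not compact \cite{VZ}. In the remaining cases, this forces $\Fl_\sigma$ to have a short root. In type $C$ this is clear, and in type $B$, $\Fl_\sigma$ has a factor $\mathfrak{so}(2l,1)$ with $l\ge1$. By \eqref{simple}, $\lambda_\sigma$ is then orthogonal to a short simple root. If this happens for all $\sigma$, these roots form a parallel family of cost zero, and $\delta\ge0=c(\lambda)$.

In type $C$, there is no other possibility. Indeed, $\pi$ comes from some $\Speh(\tau,m)$. If $m\ge2$, no component is tempered. If $m=1$, all $\pi_\sigma$ are generic, unitary and cohomological, hence tempered.

In type $B$, we are left with the case where some $\pi_\sigma$ is not tempered, and some $\lambda_{\sigma'}$ is not orthogonal to the short simple root. This is the exceptional case, and $\pi_{\sigma'}$ is tempered. A representation in the discrete spectrum which is tempered at one place is cuspidal. This is Wallach's argument (\cite[Thm.~4.3]{Wa}, cf.\ \cite[Prop.~4.10]{Cz2}); it applies to a single place because the real parts of the exponents of a constant term are the same at all places. So the triple is interior.

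\emph{Case (III).} The representation $\pi$ comes from some $\Speh(\tau,m)$ on $\GL_b$. Let $X_\sigma\subset\Lambda_\sigma$ be the set of the $b$ coordinates of $\mu$ at the entries $1$ of $H_Q$. It is a union of blocks of $m$ consecutive integers. Since $\mu$ is balanced, the coordinates at the entries $-1$ form the set $X_\sigma-t$, for an integer $t\ge1$ independent of $\sigma$. The formulae \eqref{typeA} hold, and $q\ge[L:\BQ]\,b(b-m)/2$.

If $s=1$, we have a parallel family of cost at most $\delta$. If $m=1$, then
\[
\delta\ge\sum_\sigma\Bigl(\sum_{x\in X_\sigma}\bigl(\lambda_\sigma[x]-\lambda_\sigma[x-t]\bigr)+\#\{(x,x')\in X_\sigma^2:0<x-x'<t\}\Bigr).
\]
Replacing each $X_\sigma$ by a subset with $d$ elements does not increase the right hand side, and turns it into the cost of a parallel family. If $s\ge2$ and $m\ge2$, then $X_\sigma\cup(X_\sigma-t)$ contains
\[
(2b/m)\lfloor m/2\rfloor\ge2b/3\ge d
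\]
disjoint pairs of consecutive integers. Any $d$ of them at each place define a parallel family with $t=m=1$, whose cost is zero. So $\delta\ge c(\lambda)$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
We return to the representation $V$ of Section~\ref{S2}. The group $G^\der(\BR)$ has a compact Cartan subgroup, so the dual of $V\otimes_F\BC$ is isomorphic to its complex conjugate as a representation of that group. Hence $k(V^\vee)=k(V)=k$. We have $k\ge0$ by Proposition~\ref{Key}. Part~(a) follows from \eqref{equal}, Proposition~\ref{Stalk} and Theorem~\ref{Crit}.

For (b), consider boundary cohomology $\partial H^n(\BV):=H^n(\partial S^*(\BC),i^*Rj_*\BV)$. It is the cohomology in degree $n+r$ of the realization of $a_*i_*i^*j_*N$, and it injects into boundary cohomology of any smaller level. We shall find a level and an $n$ such that the weight $n-k$ occurs in it. Then the weight $k$ occurs in $\dMgm(N)$. The same statement for $V^\vee$ gives the weight $-k-1$, since $\partial H^n(\BV^\vee)$ is dual to $\partial H^{2\dim S-1-n}(\BV)(\dim S)$.

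Choose $Q$, $p$, $q$, $h$ realizing the minimum in Definition~\ref{Defk}. Let $Z$ be a connected stratum of $S^*(\BC)$ attached to $Q$, and $\phi:\CF\to Z$ the corresponding face of the Borel--Serre boundary. Since $Q$ is maximal, $\CF$ is open in that boundary. The restriction of $Rj_*\BV$ to $Z$ is $R\phi_*\BV$. The local system $\CR^l:=R^l\phi_*\BV$ has fibre
\[
\bigoplus_{p'+q'=l}H^{q'}\bigl(\Gamma,H^{p'}(\Fn,V)\bigr),
\]
for a congruence subgroup $\Gamma$ of $M(\BQ)$ which becomes arbitrarily small with $K$. As before, $H_Q$ splits the weight filtration (\cite{LR}, \cite[Thm.~2.9]{BW}). The same formula with compact supports describes $R^l\phi_!\BV$.

Over a finite cover $Z'$ of $Z$, the face becomes a nilmanifold bundle over the product of $Z'$ and the locally symmetric space of $\Gamma$. By the theorems of van Est and Kostant and the K\"unneth formula, the above local systems are semi-simple, and the Leray spectral sequences of $\phi$, with and without supports, degenerate. For small $K$, the space $H^q_!(\Gamma,H^p(\Fn,V)_h)$ defines a non-zero direct factor $\BL$ of $\CR^{p+q}$, contained in the image of $R^{p+q}\phi_!\BV$.

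We claim that $H^*_!(Z,\BL)\ne0$ after shrinking $K$ further. The argument is that of \cite{RS}. Take a decreasing sequence of open normal subgroups of $K$ with trivial intersection. It gives Galois covers $Z_v\to Z$, of degrees $d_v$, whose fundamental groups have trivial intersection. The pull-back of $\BL$ is a direct factor of the local system defined at the smaller level, so it suffices to treat this pull-back. The Euler characteristic of the hermitian locally symmetric space $Z$ is not zero. Hence $\dim H^*(Z_v,\BL)\ge d_v$, and we are done if $Z$ is compact.

Otherwise, each face of the Borel--Serre boundary of $Z$ is a bundle of nilmanifolds of positive dimension, over a base of finite homotopy type. Its pre-image is such a bundle over a cover of the base of degree $d_v/d_v'$, where the degree $d_v'$ on the fibres tends to infinity. The Betti numbers of a nilmanifold with local coefficients are bounded in terms of its dimension and of the rank. So the boundary cohomology of $Z_v$ has dimension $o(d_v)$, which proves the claim.

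Let $H^l_!(Z,\BL)\ne0$, and put $n:=l+p+q$. In
\[
H^n_c(\CF,\BV)\longrightarrow\partial H^n(\BV)\longrightarrow H^n(Z,Rj_*\BV|_Z)=H^n(\CF,\BV),
\]
the second map is a morphism of mixed Hodge structures, and the Leray filtration on its target consists of mixed Hodge substructures. By degeneration, the $l$-th graded piece of its image is a mixed Hodge substructure of $H^l(Z,\CR^{p+q})$ containing $H^l_!(Z,\BL)$. Intersect it with $H^l(Z,W_{-h}\CR^{p+q})$, and project to $H^l(Z,\Gr^W_{-h}\CR^{p+q})$. The weight filtration splits on the level of local systems, so the result meets interior cohomology non-trivially. The latter is pure of weight $l-h=n-k$. Therefore this weight occurs in $\partial H^n(\BV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
Suppose that $k(\lambda)=0$, and take a triple of defect zero. By Proposition~\ref{Key}, $\lambda_\mu$ is orthogonal to all $\beta\in B$. So $e=\sum e_\beta$ lies in the Lie algebra of a conjugate of $G_\lambda$. The orbit of $e$ under $M(\BR)^0$ is open in $\Fu_\BR$, hence contains a rational point $e'$. Take $u=\exp e'$.

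Conversely, let $u$ be given. Replacing it by one of its components, we may assume that it lies in a $\BQ$-simple factor, which is then isotropic. The minimal Levi subgroups containing $u_\sigma$ are conjugate to each other, being the centralizers of the maximal tori of the centralizer of $u_\sigma$. The $u_\sigma$ are Galois conjugates of one element of $\CG(L)$. So the root system $\Psi$ of these subgroups, including the lengths of its roots, is independent of $\sigma$. It is not empty, and it embeds into the root system of the $\sigma$-component of $G_\lambda$.

In cases (I) and (II), choose a length occurring in $\Psi$. In case (II), we can choose it to be short. Otherwise $u_\sigma$ would be a symplectic transvection, whereas $u_\sigma-1$ has even rank. Each $\lambda_\sigma$ is orthogonal to a root of the chosen length, hence to a simple one. These simple roots form a parallel family of cost zero.

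In case (III), the multiplicities of the Jordan blocks of $u_\sigma$ are divisible by $d$. So $\Psi$ contains $d$ mutually orthogonal roots, and each $\lambda_\sigma$ has $d$ disjoint pairs of equal entries. They can be chosen adjacent, and then define a parallel family with $t=m=1$ and cost zero.

In all cases, $k(\lambda)=0$ by Proposition~\ref{Exist}.
\end{proof}

\end{document}
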